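# The spectra of the Hecke group $\mathbf H_4$: dimension, Hall's ray and the difference set

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbf H_4$ be generated by $z\mapsto-1/z$ and $z\mapsto z+\sqrt2$. Its Markoff spectrum $\mathscr M$ is the set of finite values of $\sup_{N\in\mathbf H_4}|N\xi-N\eta|$ for real $\xi\neq\eta$. Its Lagrange spectrum $\mathscr L$ is the set of finite values of $\limsup\,(c^2|\xi-a/c|)^{-1}$, where $\xi\notin\sqrt2\,\mathbb Q$ and $(a,c)$ runs over the first columns of elements of $\mathbf H_4$.

**Previous results.** Vulakh and Schmidt determined $\mathscr M$ below its first accumulation point $2\sqrt2$. Above that point, the best results I know are those of Kim and Sim [KS]:

- $\mathscr M$ is closed and contains $\mathscr L$.
- $\dim_H(\mathscr M\cap[0,2\sqrt2+\varepsilon))\ge\dim_H(\mathscr L\cap[0,2\sqrt2+\varepsilon))>0$ for all $\varepsilon>0$.
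- There are two gaps adjacent to $\sqrt{10}$, the higher ending at $3.181\ldots$.
- $\mathscr L$ contains $[4\sqrt2,\infty)$, where $4\sqrt2=5.656\ldots$.

Hall rays exist for general lattices with cusps [AMU], and $\mathbf H_6$ is studied in [CKS]. Continuity of dimension is known for *generic* dynamical spectra [CMM], which does not decide it for a given group. There is also a recent preprint on general Hecke groups [CK], whose text I was unable to consult.

**New results.** We strengthen all four statements.

**Theorem A.** (i) For every $\tau$, the sets $\mathscr L\cap[0,\tau)$ and $\mathscr M\cap[0,\tau)$ have the same Hausdorff dimension $d(\tau)$, and $d$ is continuous.

(ii) Let $W$ be the inverse of $x\mapsto xe^x$, and let $R=\log(1/\varepsilon)$. As $\varepsilon\to0^+$,
$$d(2\sqrt2+\varepsilon)=\frac2R\,W\!\left(\frac{R}{\log(1+\sqrt2)}\right)+O\!\left(\frac{\log R}{R^2}\right).$$

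**Theorem B.** $\mathscr L$ contains every real number at least
$$\frac{16\sqrt2+5\sqrt{14}}9=4.5928\ldots,$$
and $\mathscr M$ is disjoint from $[4.06955,\,4.06961]$.

This narrows the range for the origin of Hall's ray from $[3.18,5.66]$ to $[4.069,4.593]$. We do not determine the origin exactly.

**Theorem C.** $\mathscr M\ne\mathscr L$. More precisely, let $\tau_*=\sqrt{51202}/77=2.93868\ldots$. The interval $(\tau_*,\tau_*+7\cdot10^{-9})$ misses $\mathscr L$ and meets $\mathscr M$ in a set of dimension greater than $1/5$.

**Sources of ideas.** For the modular group, A(i) is due to Moreira [Mo], whose strategy we follow, using a Katok-type construction by return words. The modular analogue of A(ii) is due to Erazo, Gutiérrez-Romo, Moreira and Romaña [EGMR], who also exploit Sturmian words. Section 5 subdivides pairs of intervals in the tradition of Hall, Freiman and Schecker (see [CF]). Section 7 uses the scheme of local uniqueness and self-replication of Freiman, Flahive and Matheus–Moreira (see [MM]).

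## 2. Coding

We work with $M=\sqrt2\,\mathscr M$ and $L=\sqrt2\,\mathscr L$. Put
$$f_1(y)=\frac y{y+1},\qquad f_2(y)=2-\frac2{y+2},\qquad f_3(y)=y+2 .$$
In the coordinate $y=\sqrt2\,\xi$, these are the actions of
$$N_1=\begin{pmatrix}1&0\\ \sqrt2&1\end{pmatrix},\quad N_2=\begin{pmatrix}\sqrt2&1\\1&\sqrt2\end{pmatrix},\quad N_3=\begin{pmatrix}1&\sqrt2\\0&1\end{pmatrix}.$$
They map $[0,\infty]$ increasingly onto $[0,1]$, $[1,2]$ and $[2,\infty]$.

For a word $w$, write $f_w$ and $N_w$ for the corresponding products, $w^*$ for its reversal, and $w^\vee$ for the word with $1$ and $3$ exchanged. An infinite word $P$ has a value $[P]$, increasing in the lexicographic order, and
$$[wP]=f_w([P]),\qquad [P^\vee]=2/[P],\qquad [1P]+[2P^\vee]=2.\tag{1}$$

For $U=(u_i)\in\{1,2,3\}^{\mathbb Z}$ put
$$x_i=[u_iu_{i-1}\cdots],\qquad y_i=[u_{i+1}u_{i+2}\cdots],\qquad h_i=\max\Big(x_i+y_i,\ \frac2{x_i}+\frac2{y_i}\Big).$$
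By [KS, §2], $M$ and $L$ are the sets of finite values of $m(U)=\sup_ih_i$ and $l(U)=\limsup_{i\to+\infty}h_i$. Moreover, $m(U)/\sqrt2$ is the Markoff value of each pair $(-x_i/\sqrt2,\,y_i/\sqrt2)$.

The set $\Sigma_t=\{U:m(U)\le t\}$ is a subshift, invariant under $*$ and $\vee$. Every $t\in M$ equals $x_0+y_0$ for some $U\in\Sigma_t$ [KS, §3].

A *site* is an occurrence of $3$ in $U$ or $U^\vee$. Its *height* is $2+[Q]+[P]$, where $Q$ and $P$ are the tails read leftwards and rightwards from it. Every height is one of the sums defining the $h_i$, and every such sum exceeding $4$ is a height.

**An inequality.** For coprime $p,q$, the vector $(p,\sqrt2q)$ is a first column in $\mathbf H_4$ if $p$ is odd, and $(p/\sqrt2,q)$ is one if $p$ is even. If $N$ has first column $(a,c)$, then
$$|N^{-1}\xi-N^{-1}\eta|=\frac{|\xi-\eta|}{|(c\xi-a)(c\eta-a)|}.$$
So if $U\in\Sigma_T$, $x=x_i$ and $h=x_i+y_i$, then
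$$|(qx+p)(qx+p-qh)|\ \ge\ \kappa(p)\,\frac hT,\qquad \kappa(p)=\begin{cases}1&p\text{ odd},\\2&p\text{ even}.\end{cases}\tag{2}$$

**Distortion.** Put $\ell(w)=2\log\|N_w\|$, using the operator norm. This function is subadditive and invariant under $*$ and $\vee$.

Suppose that strings of $1$s and of $3$s have bounded length, as they do in $\Sigma_t$. Then tail values lie in a compact subset of $(0,\infty)$, and all products of a certain fixed length are positive matrices. Hence the entries of a long product are comparable, and
$$\ell(w)\asymp|w|,\qquad \ell(vw)=\ell(v)+\ell(w)+O(1),\qquad f_w'\asymp e^{-\ell(w)}$$
on the range of tail values. Also $|[P]-[P']|\asymp e^{-\ell(w)}$ when $w$ is the longest common prefix of $P$ and $P'$.

## 3. Proof of Theorem A(i)

Let $D(t)$ be the exponent of convergence of $\sum e^{-s\ell(w)}$, summed over the finite words of $\Sigma_t$. Set $D(t)=0$ if $\Sigma_t$ is empty. We prove that $D$ is continuous and
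$$\dim_H(L\cap[0,t))=\dim_H(M\cap[0,t))=\min(1,2D(t)).\tag{3}$$

The set $K_t$ of tail values of $\Sigma_t$ has upper box dimension at most $D(t)$, and $M\cap[0,t]\subset K_t+K_t$. This gives the upper bound in (3).

The Birkhoff sums of $\varphi(U)=-\log f'_{u_1}(y_1)$ are $\ell(u_1\cdots u_n)+O(1)$. By the variational principle,
$$D(t)=\max_\mu\ \mathrm{ent}(\mu)/\chi(\mu),\qquad \chi(\mu)=\int\varphi\,d\mu,\tag{4}$$
over invariant probability measures on $\Sigma_t$, and an ergodic measure attains the maximum. Entropy is upper semicontinuous and $\Sigma_t=\bigcap_{t'>t}\Sigma_{t'}$, so $D$ is right continuous.

**Lemma 1.** Let $0<s<D(t)$. There are $t'<t$ and a set $B$ of at least three words of equal length such that all bi-infinite concatenations of words of $B$ lie in $\Sigma_{t'}$, and $\log|B|>s\max_B\ell$.

*Proof.* Take an ergodic $\mu$ attaining (4). Its entropy is positive, so the conditional law of the future given the past is almost surely non-atomic, and vice versa. Thus, almost surely, $y_0$ is neither the largest nor the smallest value compatible with $x_0$ in $\Sigma_t$, and vice versa.

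Hence there are $\eta>0$ and a set $G$ of positive measure on which each of $x_0,y_0$ can be both raised and lowered by at least $\eta$ within $\Sigma_t$, keeping the other fixed.

Let $S$ be the shift, $U\in G\cap S^{-n}G$ and $0\le i\le n$. Raising or lowering $x_0$ or $y_n$ must leave $h_i\le t$. Therefore
$$h_i(U)\le t-c\eta\rho_i,\qquad \rho_i=e^{-\ell(u_1\cdots u_i)}+e^{-\ell(u_{i+1}\cdots u_n)} .$$

Fix a large $r$. Shrink $G$, keeping positive measure, so that the digits in positions $1-r,\dots,r$ are constant on it. For infinitely many $n$ we have $\mu(G\cap S^{-n}G)\ge\mu(G)^2/2$. By the theorems of Birkhoff and Shannon–McMillan–Breiman, the words $u_1\cdots u_n$ arising from this set include a set $B$ of $e^{n(\mathrm{ent}(\mu)-o(1))}$ words with $\ell\le n(\chi(\mu)+o(1))$.

Let $V$ be a concatenation of such words, whose word in positions $1,\dots,n$ comes from $U$. Then $V$ agrees with $U$ on $[1-r,n+r]$, so
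$$h_i(V)\le t-(c\eta-Ce^{-cr})\rho_i\qquad(0\le i\le n).$$
Taking $r$ large and then $n$ large proves the lemma. ∎

Lemma 1 gives $D(t')\ge s$, so $D$ is left continuous.

For the lower bound in (3), choose $\gamma\in B$ neither lexicographically first nor last, and put $B'=\gamma B^k$. Let $K$ and $K^*$ be the Cantor sets of values of infinite concatenations of words of $B'$ and of their reversals, respectively. Both have dimension at least $\log|B'|/(\max_{B'}\ell+C)$, which exceeds $s$ for large $k$.

Let $t_1$ and $t_2\le t'$ be the maxima of $m$ on concatenations of $B'$ and of $B$. Then $t_1<t_2$, since replacing a copy of $\gamma$ to the right of $i$ can move $y_i$ in either direction.

Put $\eta=(t_2-t_1)/3$. Choose a finite concatenation $z$ of words of $B$ that forces some $h_i>t_2-\eta$ whenever it is surrounded by words of $B$. Let $\Omega$ be the set of sequences
$$\cdots\beta_{-2}\beta_{-1}\,z\,\beta_1\beta_2\cdots,\qquad\beta_j\in B'.$$
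Beyond a bounded distance from $z$ we have $h_i<t_1+\eta$. This has two consequences.

First, $m(\Omega)\subset L\cap[0,t']$. Indeed, concatenating the words $\beta_{-j}\cdots z\cdots\beta_j$ for $j=1,2,\dots$ realises each value as a limsup.

Second, on $\Omega$ the function $m$ is the maximum of finitely many continuous functions $x_i+y_i$ and $2/x_i+2/y_i$. It therefore equals one of them on some cylinder. So $m(\Omega)\supset g(K^*)+g'(K)$ for some Möbius maps $g,g'$.

We now apply [HS, Theorem 1.4 and Corollary 1.5]. If $X,Y\subset\mathbb R$ are attractors of strongly separated systems of smooth increasing contractions, and some periodic multiplier of the first system is multiplicatively independent of one of the second, then $\dim_H(X+Y)=\min(1,\dim_HX+\dim_HY)$. Our two sets are such attractors, after passing to iterates. Reversal preserves traces, so it suffices to find two concatenations of words of $B'$ with multiplicatively independent leading eigenvalues.

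Squares of traces in $\mathbf H_4$ are integers, so the squared eigenvalues are real quadratic units. If they were all dependent, they would lie in one cyclic group.

Take $\beta\ne\beta'$ in $B'$. Let $\Lambda$ be the leading eigenvalue of $N_\beta$, and let $p,q$ be the diagonal entries of $N_{\beta'}$ in an eigenbasis of $N_\beta$. Then $N_\beta^jN_{\beta'}$ has trace $p\Lambda^j+q\Lambda^{-j}$. Here $p>0$ since the traces tend to infinity, and $pq\ne1$ since the two matrices have no common fixed point. The leading eigenvalue of this product is
$$\Lambda_j=p\Lambda^j\big(1+(pq-1)p^{-2}\Lambda^{-2j}+O(\Lambda^{-4j})\big).$$
So $\Lambda_{j-1}\Lambda_{j+1}/\Lambda_j^2$ tends to $1$ but differs from $1$ for large $j$. This is impossible in a cyclic group.

Hence $\dim_H(L\cap[0,t))\ge\min(1,2s)$ for every $s<D(t)$, which proves (3). ∎

## 4. Proof of Theorem A(ii)

Let $t=4+e^{-R}$ with $R$ large. Put $\lambda=\log(1+\sqrt2)$ and $s_0=W(R/\lambda)/R$, so that
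$$e^{-s_0R}=\lambda s_0,\qquad s_0\sim(\log R)/R .$$
We prove that, for an absolute constant $A$,
$$s_0(1-A/R)\le D(t)\le s_0(1+A/R).\tag{5}$$
By (3) this suffices, since rescaling by $\sqrt2$ changes $R$ by $O(1)$ and $s_0$ by $O(s_0/R)$. In this section $c,C$ denote positive absolute constants.

Tail values in $\Sigma_t$ are at least $2/t$, so $33$, $232$, $11$ and $212$ do not occur. A site whose tails both begin with $1$ has height below $4$. Every other site has tails $1Q$ and $2P$, in some order. By (1), its height is
$$4+[1Q]-[1P^\vee].\tag{6}$$

### 4.1 The lower bound

We have $\ell(2^k)=2\lambda k$. By (6), all concatenations of the words $2^k13$ and $2^k31$ with $k\ge R/(2\lambda)+C$ lie in $\Sigma_t$. The sum of $e^{-s\ell}$ over these words is
$$\frac{e^{-sR}}{\lambda s}\,(1+O(s)).$$
For $s=s_0(1-A/R)$ and large $A$, this exceeds $1$. By subadditivity of $\ell$, the series defining $D(t)$ then diverges.

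### 4.2 Local structure

Encode $U\in\Sigma_t$ by an integer sequence $e$ with $e_{i+1}-e_i=u_i-2$. Call these sequences and their factors *admissible*. Admissibility is preserved by reversal and by $e\mapsto\pm e+\text{const}$. Define $\ell$ of an integer word through its digit word.

We have the following finite-range form of Markoff's condition, in the lexicographic order.

**(M)** *Suppose $|X|=|Y|$ and $\ell(X)\le R-C$. If $X^*\,j\,(j+1)\,Y$ is admissible, then $Y\le X$. If $X^*\,(j+1)\,j\,Y$ is admissible, then $Y\ge X$.*

Indeed, an ascent is a site. If both its tails begin with $1$, then $Y<X$ at the first letter. Otherwise the first letters agree, and $Y>X$ makes (6) at least $4+ce^{-\ell(X)}>t$. Descents are symmetric.

A binary word is *balanced* if the sums of any two factors of equal length differ by at most one. We use three known facts.

- **(S1)** A balanced word is a factor of a Sturmian word. A Sturmian word is recurrent and has exactly $n+1$ factors of length $n$ [Lo, Chapter 2].
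- **(S2)** If $u$ is primitive, $|u|\ge2$ and $uu$ is balanced, then $u$ is a cyclic shift of both $\pi01$ and $\pi10$ for some palindrome $\pi$ [Re].
- **(S3)** Up to exchanging letters, every minimal unbalanced word is $0(\pi01)^j\pi1$, with $j\ge1$ and $\pi$ a palindrome [Fi, §§3 and 5].

**Lemma 2.** Every admissible word of length at most $cR$ is a balanced word on two consecutive integers.

*Proof.* Take a shortest counterexample. If it uses three letters, we may assume it is $01^k2$. By (M) at $12$, it is followed by $1^j0$ with $j<k$. Then $21^j0$ is a shorter counterexample.

Otherwise we may assume it is $0(\pi01)^j\pi1$. Apply (M) at the last displayed $01$, with $X=(\pi10)^{j-1}\pi0$. The following word $Y$ begins with $\pi1$ and is strictly smaller than $(\pi10)^{j-1}\pi1$. By minimality, $1Y$ is a balanced word on $\{0,1\}$. So $Y$ begins with $(\pi10)^iz0$, where $i\ge1$ and $z1$ is a prefix of $\pi1$. But then $1Y$ contains both $1z1$ and $0z0$, a contradiction. ∎

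Fix a small absolute $\delta>0$ and put $n=\lfloor\delta R\rfloor$. In particular, (M) and Lemma 2 apply to words of length $21n$.

A *run* is an admissible word, possibly infinite, with least period $q\le n+1$ and length at least $\max(10q,n)$. Its period is a single letter or is as in (S2). A *break* is a letter immediately after a run that violates its period.

**Lemma 3.** Let $r$ be a maximal run of period $q$, followed by a break, in an admissible sequence. Up to $e\mapsto\pm e+\text{const}$, the sequence there reads
$$\cdots000\,1\,000\cdots\quad(q=1),\qquad\cdots\pi01\,\pi01\,\pi\,10\pi\,10\pi\cdots\quad(q\ge2).$$
Let $r'$ be the maximal word of period $q$ forming the right side of this display. Then:

(a) a given run has at most two possible breaks, counting position and letter, per period;

(b) at least $\min(|r|/2,3n)$ letters after the break belong to $r'$;

(c) $|\min(\ell(r),R)-\min(\ell(r'),R)|\le Cq$.

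The mirror statements also hold.

*Proof.* By symmetry, assume the break is larger than the predicted letter.

Let $q\ge2$. Apply (M) to the final $01$ of the last complete block $\pi01$ in $r$, taking $X$ as long as $r$ and the bound in (M) allow. This $X$ is a prefix of $(\pi10)^\infty$. The next $q$ letters form a word greater than $\pi01$ and at most $\pi10$. Adjacent letters differ by at most one, so this word is $\pi10$. Thus there is only one upward break per period.

Now apply (M) at this new descent $10$. What follows it is bounded below by a prefix of $(\pi10)^\infty$. By the first application, it is also bounded above by the prefix of length $|X|-q$. Hence $r'$ begins with $X$.

For $q=1$ the same two applications work. At the ascent $01$, (M) forces the next letter to be $0$ and bounds the continuation above by zeros. At the resulting descent, it bounds the continuation below by zeros.

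This proves (a), (b) and $\ell(r')\ge\min(\ell(r),R)-Cq$. The argument for this last inequality needs only four periods of $r$. Since $r'$ contains four periods, the mirror argument applies to it and gives (c). ∎

Let $\ell_0$ be twice the logarithm of the spectral radius of the matrix of one period of a run. Adding $j$ periods increases $\ell$ by at least $j\ell_0-C$, and $\ell_0\asymp q$.

If $q=1$, then $\ell_0=2\lambda$. If $q\ge2$, the period contains both digits $1$ and $3$. Each $N_d$ dominates the identity entrywise, so the trace is at least $\operatorname{tr}N_1N_3=4$. Therefore
$$2\lambda/\ell_0\le\lambda/\log(2+\sqrt3)<0.7\qquad(q\ge2).\tag{7}$$

### 4.3 The upper bound

Let $s=s_0(1+A/R)$. A *past* is a left-infinite admissible word. An *exit* is a past ending with the break of a run $r$ with $\ell(r)\ge R$. For a past $w$, put
$$Z_k(w)=\sum_{|v|\le k,\ wv\text{ admissible}}e^{-s\ell(v)}.$$
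Let $V$ and $E$ be the suprema of $Z_k$ over all pasts and over all exits. Both are finite, and we bound them independently of $k$.

If continuations are stopped at a prefix-free set $\mathcal S$, then
$$Z_k(w)\le\sum_{v\text{ not yet stopped}}e^{-s\ell(v)}+e^{Cs}\sum_{v\in\mathcal S}e^{-s\ell(v)}Z_k(wv).$$
In each use below, the unstopped words lie on at most one periodic ray and boundedly many branches of length $O(R)$. So the first sum is at most a constant $C_R$ independent of $w$ and $k$.

**Step 1: $w$ ends in a run.** Follow this run until it breaks, and let $r$ be the completed maximal run. If $\ell(r)\ge R$, stop at the break, which gives an exit. By Lemma 3(a), these words have total weight at most $C/s$.

Only $O(1)$ completions have $\ell(r)<R$. Indeed, the run then has a left end, and its left neighbour is determined by $w$. The mirror form of Lemma 3(c) confines $\ell(r)$ to an interval of length $O(q)$, which covers $O(1)$ periods. For these completions, stop after the $\lfloor n/2\rfloor$ letters forced by Lemma 3(b). We obtain
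$$Z_k(w)\le C_R+\frac CsE+Ce^{-csn}V.\tag{8}$$

**Step 2: $w$ is arbitrary.** Stop after $n$ letters, or as soon as the past ends in a run. We claim that there are $O(1)$ stopped words.

Let $x$ consist of the last $20n$ letters of $w$. It is a factor of a Sturmian word. Form the graph whose vertices and edges are the factors of that Sturmian word of lengths $n$ and $n+1$. This graph is strongly connected and has exactly one vertex $z$ of out-degree two. It is the union of two cycles through $z$, each of length at most $n+1$.

Suppose the path of $x$ uses every edge. By Lemma 2 and (S1), continuations of length at most $n$ stay in the graph, so they branch only at $z$. If $z$ has a period at most $n/10$, it is a run, and we stop before branching. Otherwise visits to $z$ are more than $n/10$ apart, and there are at most $2^{10}$ stopped words.

Suppose instead that the path omits an edge. Between its first and last visits to $z$, it repeats a single cycle. So $x$ contains a run of length at least $18n$ that reaches to within $n$ letters of its end. Either $w$ ends in a run, or Lemma 3(b) forces the next $n$ letters. This proves the claim.

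Thus (8) holds for every past, with larger constants. Since $e^{-csn}\to0$,
$$V\le C_R+CE/s.\tag{9}$$

**Step 3: $w$ is an exit of period $q$.** By Lemma 3, the continuation follows a run $r'$ with $\ell(r')\ge R-Cq$. If $\ell(r')\ge R$, stop at its break. These exits have total weight at most
$$2\sum_{j\ge0}e^{-s(R-Cq+j\ell_0)}\le\frac{2e^{-sR+C'sq}}{s\ell_0}.$$

There are $O(1)$ other breaks. After each, a further run with $\ell\ge R-Cq$ is forced, and we stop at the end of the forced part. These stopped words have $\ell\ge2R-Cq$. Using (9) and $e^{-sR}\le\lambda se^{-As_0}$, we get
$$Z_k(w)\le C_R+\rho E,\qquad \rho=e^{-As_0}e^{Csq}\Big(\frac{2\lambda}{\ell_0}+Cs\Big).$$

Take $\delta$ small enough that $e^{Csq}\le R^{1/4}$ for all $q\le n+1$ and large $R$. There are three cases.

- If $q=1$, then $\rho<1$ once the constant $A$ is large.
- If $2\le q\le\sqrt R$, then $\rho\le0.7+o(1)$ by (7).
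- If $q>\sqrt R$, then $\rho=O(R^{-1/4})$.

So $E$, and hence $V$, is bounded independently of $k$.

Finally, let $\mu$ attain (4). The conditional entropy of $k$ digits given the past is $k\,\mathrm{ent}(\mu)$. Jensen's inequality gives
$$k\big(\mathrm{ent}(\mu)-s\chi(\mu)\big)\le\log V+O(1).$$
Letting $k\to\infty$ yields $D(t)\le s$. This proves (5). ∎

## 5. Hall's ray

The natural Cantor set at this height has thickness below $1$, so the usual gap lemma does not apply. We fill the holes in its sum set using neighbouring intervals and, in one case, an interval outside the set. Put
$$b=\sqrt7-1,\qquad a=\frac2b,\qquad\mu=2-b,\qquad\nu=\frac b3,\qquad\omega=\frac{5+\sqrt7}9 .$$
Note that $b=[(23)^\infty]$. We must show that $L$ contains every $t\ge4+b+\omega=(32+10\sqrt7)/9$.

### 5.1 Nodes

For a word $w$ not beginning with $3$, let $\theta(w)=f_{w^*}(\infty)$. Since $f_d^{-1}(-x)=-f_d(x)$, the pole of $f_w$ is $-\theta(w)$. So the length of $f_w([y,y'])$ is proportional to
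$$\frac{y'-y}{(\theta+y)(\theta+y')}.\tag{10}$$

The *nodes* are the words $1,21,22,23$ and their descendants under the rules below. The word $1$ counts as ending in $31$. Each node has an interval $I_w=f_w(H)$.

| Ending of $w$ | $H$ | Ordinary children | Their intervals, pulled back by $f_w$ |
|---|---|---|---|
| $2$ | $[\nu,2+b]$ | $w1,w2,w3$ | $[\nu,\omega],\ [a,b],\ [2+\mu,2+b]$ |
| $13$ | $[\mu,2+b]$ | $w1,w2,w3$ | $[\mu,\omega],\ [a,b],\ [2+\mu,2+b]$ |
| $23$ or $33$ | $[\mu,b]$ | $w1,w2$ | $[\mu,\omega],\ [a,b]$ |

A node ending in $23$ **with $\theta<2+b$** also has the *extra child* $w31$, whose interval is $f_w([2+\mu,2+\omega])$.

The rules for the endings $31,21,11$ are obtained by applying $\vee$, $y\mapsto2/y$ and $\theta\mapsto2/\theta$. Their geometry is the mirror image.

The last column follows from
$$f_1(\nu)=\mu,\quad f_1(a)=\nu,\quad f_1(4+b)=\omega,\quad f_2(\nu)=a,\quad f_2(2+b)=b.$$

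No node ends in $233$, $333$, $211$ or $111$, so $\theta\in[2/5,5]$. For the endings $2,13,23,33$, it follows that $\theta$ lies in $[7/6,12/7]$, $[2,3]$, $[3,4]$, $[4,5]$ respectively.

By (10), the ratio of the lengths of two non-overlapping intervals is monotone in $\theta$. The next table gives lengths at the extreme values of $\theta$, in units of $|I_{w2}|$ and to within $10^{-4}$. Parentheses refer to the position of the extra child.

| Ending | $\theta$ | First child | First gap | Second gap | Third child |
|---|---|---|---|---|---|
| $2$ | $7/6$ | 1.3541 | 1.1850 | 1.1134 | 1.1861 |
| $2$ | $12/7$ | 1.1861 | 1.1134 | 1.1850 | 1.3541 |
| $13$ | $2$ | 2.0103 | 1.0869 | 1.2153 | 1.4305 |
| $13$ | $3$ | 1.7448 | 1.0252 | 1.2957 | 1.6510 |
| $23$ | $3$ | 1.7448 | 1.0252 | (1.2957) | (0.7193) |
| $23,33$ | $4$ | 1.6042 | 0.9890 | (1.3508) | (0.7783) |
| $33$ | $5$ | 1.5173 | 0.9652 | | |

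In these units the first gap is $\omega(\theta+b)/(\theta+\omega)$, which equals $1$ exactly at $\theta=2+b$.

Let $g(w)$ be the length of the largest gap between ordinary children. Call $w$ *binary* or *ternary* according to their number. The table gives the following.

- **(P1)** Ordinary children other than $w2$ have length at least $g(w)$.
- **(P2)** $g(w)\le1.3|I_{w2}|$. For binary nodes $g(w)\le1.03|I_{w2}|$, and $g(w)\le|I_{w2}|$ unless there is an extra child.
- **(P3)** Every child has length at most $2g(w)$, and $3g(w)\le|I_w|\le8g(w)$. Hence $g(w')\le\frac23g(w)$ for each child $w'$.
- **(P4)** For each gap $G$, some component of $I_w\setminus G$ has length at least $1.5|G|$. For binary nodes this holds for the component other than $I_{w2}$. For ternary nodes both components have length at least $1.06|G|$.
- **(P5)** An extra child has length between $0.7g(w)$ and $|I_{w2}|$. Its distance from $I_{w2}$ is between $g(w)$ and $1.36|I_{w2}|$.

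### 5.2 Covering sums

Call a pair of nodes $(v,w)$ *good* if $g(v)\le|I_w|$ and $g(w)\le|I_v|$.

**Lemma 4.** If $(v,w)$ is good and $x\in I_v+I_w$, then $x\in I_{v'}+I_{w'}$ for a good pair obtained by replacing one or both nodes by a child.

*Proof.* Assume $g:=g(v)\ge g(w)$. Since $g\le|I_w|$, the sets $I_{vk}+I_w$, over ordinary children $vk$, cover $I_v+I_w$. The pair $(vk,w)$ is good whenever $|I_{vk}|\ge g(w)$. By (P1), we may therefore assume
$$x\in I_{v2}+I_w,\qquad|I_{v2}|<g(w).$$

Each pair $(v2,wk)$ with $wk$ ordinary is good. Indeed, (P2) and (P3) give $g(wk)\le\frac23g\le|I_{v2}|$ and $g(v2)<g(w)/3\le|I_{wk}|$.

So we may assume that $x-I_{v2}$ lies in a gap $G=(p,p')$ of $I_w$. Writing $I_{v2}=[c,c']$, we have
$$c'+p<x<c+p',\qquad|G|>|I_{v2}|.$$

Suppose $v$ has an ordinary child $v'$ to the left of $v2$, and the part of $I_w$ to the right of $G$ has length at least $g$. Then $x\in I_{v'}+I_w$, and $(v',w)$ is good. The same holds with left and right exchanged. If $v$ is ternary, one of these cases applies by (P4), since $1.5|G|>g$.

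If $v$ is binary, it has an extra child by (P2). By mirror symmetry, assume $v$ ends in $23$. Now $1.06|G|>g$, so the preceding argument applies unless $w$ ends in $23$ or $33$.

In that last case we use $(v31,w1)$. It is good because
$$g(w1)\le\tfrac23g\le|I_{v31}|,\qquad g(v31)<|I_{v2}|<|I_{w1}|.$$
Let $\Delta$ be the distance from $I_{v2}$ to $I_{v31}$. By (P4) and (P5),
$$|G|\le\Delta\le1.36|G|<|I_{w1}|.$$
The right endpoint of $I_{w1}$ is $p$. So $I_{v31}+I_{w1}$ begins at $c'+\Delta+p-|I_{w1}|<x$ and ends beyond $c'+\Delta+p>x$. ∎

By (P3), the two intervals of a good pair have comparable lengths. Iterating Lemma 4 therefore makes both words infinitely long. Thus each point in the sum of a good pair equals $[Q]+[P]$ for two infinite branches $Q,P$ of the tree of nodes.

To five decimals,
$$I_1=[.35425,.84953],\qquad I_{11}=[.35425,.45932],\qquad g(1)=.08926,$$
$$I_{21}=[1.21525,1.29813],\quad I_{22}=[1.37796,1.45142],\quad I_{23}=[1.54068,1.64575].$$
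By these values and (P3), the following pairs are good.

| Pair | Sum contains | Pair | Sum contains |
|---|---|---|---|
| $(1,1)$ | $[2\mu,1.699]$ | $(1,23)$ | $[1.895,2.495]$ |
| $(11,21)$ | $[1.570,1.757]$ | $(21,21)$ | $[2.431,2.596]$ |
| $(11,22)$ | $[1.733,1.910]$ | $(21,22)$ | $[2.594,2.749]$ |

Their sums cover $[2\mu,2\mu+2]$, since $2\mu=0.708\ldots$.

### 5.3 Controlling the other sites

Let $t\ge4+b+\omega$. Write $t=2n+[Q]+[P]$ with branches $Q,P$ and $[Q]+[P]\in[2\mu,2\mu+2)$. Then $n\ge2$, and the central sites of $U=Q^*3^nP$ have height $t$.

By the rules for children, every non-central maximal string of $3$s in $U$ or $U^\vee$ has length at most two. A string of length two is not flanked by $2$ on both sides.

Moreover, the palindrome $33(23)^k3$, with $k\ge1$, occurs in neither $U$ nor $U^\vee$. In an occurrence in $U$, the pair $33$ farther from the centre would come from the extra child of a node $v$ such that $3^nv$ ends in $33(23)^k$. But then
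$$\theta(v)=[(32)^k33\cdots]>[(32)^\infty]=2+b,$$
so $v$ has no extra child. The argument for $U^\vee$ is dual. Consequently, a tail that begins with $2$ and is adjacent to $33$ has value at most $b$.

A non-central site has height at most $6$ unless it lies in a string $33$ flanked by a $1$ and a $2$. For such a site there are two cases.

- If $n\ge3$, its height is at most $5+b<6+2\mu\le t$.
- If $n=2$, every tail has value at most $4+b$. So the tail beginning with $1$ has value at most $\omega$, and the height is at most $4+b+\omega\le t$.

Finally, let $Q_j,P_j$ be longer and longer node prefixes of $Q,P$. Appending $2$ always gives a child, so the same bounds hold for the branches $Q_j2^\infty$ and $P_j2^\infty$. The concatenation of the words $Q_j^*3^nP_j2^j$, for $j=1,2,\dots$, therefore has $l=t$. This proves the first half of Theorem B. ∎

## 6. A gap near $4.0696$

Given a range for $h$, write $x'\ \langle p/q\rangle\ x''$ for the assertion
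$$|(qx+p)(qx+p-qh)|<0.9999\,\kappa(p)\qquad\text{for all }x\in[x',x''].$$
In every instance below, the product is monotone in $x$ and affine in $h$. Each assertion is therefore verified by evaluating at the endpoints.

For $h\in[5.7552,5.7553]$ we have
$$\begin{gathered}
-.13\ \langle0/1\rangle\ .37\ \langle70/13\rangle\ .3725\ \langle-3/8\rangle\ .37765\ \langle43/8\rangle\ .38287\ \langle-18/47\rangle\ .38312,\\
.38312\ \langle16/3\rangle\ .458\ \langle-1/2\rangle\ .542\ \langle26/5\rangle\ .567\ \langle-4/7\rangle\ .577\ \langle5/1\rangle\ .88 .
\end{gathered}$$

If such an $h$ belonged to $M$, some $x$ would satisfy all the inequalities (2) with $T=h$. That family is invariant under $x\mapsto x+2$ and $x\mapsto h-x$. So we could take $x\in[h/2-3,h/2-2]\subset[-.13,.88]$, contradicting the list.

Dividing by $\sqrt2$ completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Let $\alpha=13213221$ and $\beta=22132131$. Matrix multiplication gives $[\alpha Q^\vee]=\Psi([Q])$ and $[\beta P^\vee]=\Phi([P])$, where
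$$\Psi(x)=\frac{59x+200}{77x+261},\qquad\Phi(y)=\frac{107y+296}{77y+213}.$$
These maps are decreasing. Their positive fixed points are
$$x_*=\frac{\sqrt{25601}-101}{77}=0.76627435\ldots,\qquad y_*=\frac{\sqrt{25601}-53}{77}=1.38965097\ldots.$$
Within $10^{-4}$ of these points, the respective derivatives have modulus below $10^{-5}$. Put
$$t_*=2+x_*+y_*=\sqrt2\,\tau_*=4.15592532\ldots,\qquad T=t_*+10^{-8}.$$

Call a site *standard* if its left tail begins with $\alpha$ and its right tail with $\beta$. In $\Sigma_T$, this means that the tail values lie in $(59/77,200/261)$ and $(107/77,296/213)$ respectively.

**Lemma 5.** In $\Sigma_T$, every site of height at least $t_*$ is standard, possibly after reversing the sequence.

*Proof.* We may assume that the left tail value $x$ is the smaller one, so $0\le x\le1.08$. For $h\in[4.15592532,4.15592534]$, in the notation of Section 6,
$$\begin{gathered}
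0\ \langle0/1\rangle\ .55\ \langle18/5\rangle\ .57\ \langle-4/7\rangle\ .58\ \langle25/7\rangle\ .588\ \langle-10/17\rangle\ .58985\ \langle82/23\rangle\ .591,\\
.591\ \langle-3/5\rangle\ .6\ \langle7/2\rangle\ .7\ \langle-2/3\rangle\ .72\ \langle24/7\rangle\ .736\ \langle-3/4\rangle\ .764\ \langle-13/17\rangle\ .7655385,\\
.7655385\ \langle139/41\rangle\ .7658\ \langle-36/47\rangle\ .766\ \langle200/59\rangle\ .7662\ \langle-59/77\rangle\ .76627,\\
.76628\ \langle261/77\rangle\ .7663\ \langle61/18\rangle\ .767\ \langle-10/13\rangle\ .772\ \langle-1/1\rangle\ 1.08 .
\end{gathered}$$
By (2), $x\in(.76627,.76628)$. The right tail value $h-2-x$ then lies in $(1.38964,1.38966)$. So the site is standard. ∎

**Lemma 6.** In $\Sigma_T$, the site eight places to the right of a standard site is standard.

*Proof.* Let the tails be $\alpha Q^\vee$ and $\beta P^\vee$, with values $x=\Psi([Q])$ and $y=\Phi([P])$. These are within $5\cdot10^{-5}$ of $x_*$ and $y_*$.

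The sites eight places to the left and right lie in the dual sequence. Reading off the digits, their pairs of tail values are $([Q],\Phi(y))$ and $(\Psi(x),[P])$. Their heights are at most $T$, so
$$[Q]<x_*+2\cdot10^{-8},\qquad[P]<y_*+2\cdot10^{-8}.$$

The first bound gives $x>x_*-10^{-12}$. As $2+x+y\le T$, we get $y<y_*+1.001\cdot10^{-8}$. The identity
$$y-y_*=\frac{y_*-[P]}{(77[P]+213)(77y_*+213)}$$
now gives $[P]>1.38862$.

Suppose $[P]\le1.38962$, and apply (2) at the right-hand site with $p/q=61/18$. Its left side is
$$(18\Psi(x)+61)\,|25-18[P]|<74.8\cdot0.0132<0.99,$$
while its right side exceeds $0.999$. This is a contradiction. Hence $[P]\in(107/77,296/213)$, and the right-hand site is standard. ∎

**Points of $M$.** Let $Z$ be any infinite concatenation of the words $2$ and $132$. Put
$$Q=(132)^3Z,\qquad U=Q^*\,3\,(\beta\beta^\vee)^\infty,$$
with the displayed $3$ at position $0$. Then $213/278\le[Q]\le272/355$, so $0<x_*-[Q]<10^{-4}$.

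For $j\ge0$, the site at position $8j$ has height $2+\Psi^j([Q])+y_*$. The largest of these occurs at $j=1$ and lies in $(t_*,t_*+10^{-9})$.

At every other site, the tails begin, in some order, with $(1,1)$, $(12,21)$, $(12,22)$ or $(13,21)$. All tail values are at most $4$, so these heights are at most
$$2+\max\big(\tfrac23+\tfrac{16}{11},\ \tfrac45+\tfrac43\big)<4.14.$$
Thus $m(U)=2+y_*+\Psi([Q])$. The same check shows that the periodic sequence $U_*=(\beta\beta^\vee)^{\mathbb Z}$ has $m(U_*)=t_*$.

So $M\cap(t_*,t_*+10^{-9})$ contains a Möbius image of the attractor of $\{f_2,f_{132}\}$. These two maps send $[0.76,1.42]$ to disjoint subintervals, with derivatives at least $0.17$ and $0.008$. Since $0.17^{1/5}+0.008^{1/5}>1$, the attractor has dimension greater than $1/5$.

**No points of $L$.** Suppose $l(U)\in(t_*,T]$. All limit points of the forward shifts of $U$ lie in $\Sigma_T$. By compactness, Lemmas 5 and 6 and their mirror images hold at all sites of $U$ beyond some position $i_0$.

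Infinitely many of these sites have height above $t_*$. If one is standard, Lemma 6 propagates it rightwards forever. Otherwise infinitely many are standard after reversal, and each propagates leftwards as far as $i_0$.

In either case, $U$ eventually agrees with a shift of $U_*$ or of its reversal. Then $l(U)=t_*$, a contradiction. Dividing by $\sqrt2$ proves Theorem C. ∎
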